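\documentclass[12pt,leqno]{amsart}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\pt}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}

\title[Counting Approach to the Michael-Simon-Sobolev Inequality]
{A Counting Approach to the Michael-Simon-Sobolev Inequality in Manifolds with Nonnegative Intermediate Ricci Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

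\subjclass[2020]{Primary 53C21; Secondary 53C40}
\keywords{Michael-Simon inequality, intermediate Ricci curvature, distance function, Bishop's inequality}

\begin{abstract}
We give a short proof of K.-H. Wang's Michael-Simon-Sobolev inequality for submanifolds of manifolds with nonnegative intermediate Ricci curvature, in the stronger form due to Kwong, Lee, and Ricci.
The proof counts the almost critical points of perturbed distance functions in two ways.
It uses no optimal transport, and no Jacobian estimate other than Bishop's inequality.
\end{abstract}

\maketitle

\section{Introduction}

This article gives a short proof of the Michael-Simon-Sobolev inequality in Theorem 1.3 of K.-H. Wang's \cite{Wan24}.
The argument has two parts.
First, we obtain an integral inequality for functions on a submanifold by computing the measure of one set in two ways.
Second, we apply that inequality to the solution of a linear Neumann problem taken from S. Brendle's \cite{Bre21,Bre23}.

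\subsection{The Michael-Simon-Sobolev Inequality}

Throughout, $M$ is a connected, complete, noncompact Riemannian manifold of dimension $N=n+m$, where $n\geq 2$, and $\Sigma\subset M$ is a compact $n$-dimensional submanifold whose boundary may be empty.
We write $H$ for the mean curvature vector of $\Sigma$ (the trace of the second fundamental form) and $\eta$ for the outward unit conormal along $\pt\Sigma$.
Our curvature assumption is $\Ric_n\geq0$, in the convention of \cite{KM18,Wan24} recalled in Definition \ref{def_Ric}.
It implies $\Ric\geq 0$, so the asymptotic volume ratio
\begin{equation*}
    \theta:=\lim_{r\to\infty}\frac{\vol_M(B_r(o))}{|B^N|r^N}
\end{equation*}
exists and does not depend on $o\in M$.
Here $|B^k|$ and $|S^{k-1}|=k|B^k|$ are the measures of the unit ball and the unit sphere of $\R^k$.

\begin{theorem}\label{thm_main}
Suppose $\Ric_n\geq0$ and $m\geq2$.
Then every positive smooth function $f$ on $\Sigma$ satisfies
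\begin{equation*}
    n\theta^{\frac1n}\left(\frac{(n+m)|B^{n+m}|}{m|B^m|}\right)^{\frac1n}
    \left(\int_\Sigma f^{\frac{n}{n-1}}\right)^{\frac{n-1}{n}}
    \leq\int_\Sigma\sqrt{|\nabla^\Sigma f|^2+f^2|H|^2}+\int_{\pt\Sigma}f.
\end{equation*}
\end{theorem}

Theorem \ref{thm_main} contains Wang's theorem, which assumes $\Ric_m\geq0$ as well and has the larger integrand $|\nabla^\Sigma f|+f|H|$ on the right.
The statement itself is known: Brendle \cite{Bre23} proved it for nonnegative sectional curvature, H. Ma and J. Wu \cite{MW24} under $\Ric_n,\Ric_m\geq0$, and K.-K. Kwong, J. Lee, and F. Ricci \cite{KLR26} in the form above.
Our contribution is the proof.

For $m=2$ the quotient $(n+m)|B^{n+m}|/(m|B^m|)$ equals $|B^n|$, and a constant function on a flat round disk in $\R^{n+2}$ gives equality.
We do not improve the constant for $m\geq3$; see B.-X. Han and Z.-F. Xu's \cite{HX26} for the sharp Euclidean constant when $m=3,4$.
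As in \cite{Bre23,Wan24}, hypersurfaces are treated by passing to $M\times\R$:

\begin{corollary}\label{cor_hyp}
Suppose $\Ric_n\geq0$ and $m=1$.
Then the inequality of Theorem \ref{thm_main} holds with the constant $n(\theta|B^n|)^{1/n}$ on the left.
\end{corollary}

The other results of \cite{Wan24}, on optimal transport and on nonzero curvature bounds, are neither used nor reproved here.

\subsection{The Counting Inequality}

For $w\in T_xM$ with $x\in\Sigma$, let $w^T$ and $w^\perp$ be its tangential and normal parts.
All of the geometry in Theorem \ref{thm_main} is contained in the following statement:

\begin{theorem}\label{thm_count}
Suppose $\Ric_n\geq0$ and $m\geq2$.
Let $u\in C^2(\Sigma)$ satisfy $\langle\nabla^\Sigma u,\eta\rangle=1$ on $\pt\Sigma$.
Let $h\geq0$ be a continuous function on $\Sigma$ such that
\begin{equation}\label{hyp_h}
    \Delta_\Sigma u(x)-\langle H(x),w\rangle\leq nh(x)
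\end{equation}
whenever $w\in T_xM$ is a unit vector with $w^T=\nabla^\Sigma u(x)$.
Then
\begin{equation*}
    \theta\,|S^{N-1}|\leq|S^{m-1}|\int_\Sigma h^n.
\end{equation*}
\end{theorem}

To prove it, we consider the functions $F_p=u+d(\cdot,p)$ on $\Sigma$, for $p\in M$, and the set of pairs $(x,p)$ with $|\nabla^\Sigma F_p(x)|<\epsilon$.
For fixed $p$, this set contains approximately an ellipsoid around a minimum point of $F_p$, and Hessian comparison bounds the volume of the ellipsoid from below.
For fixed $x$, it is a geodesic cone with vertex $x$, and Bishop's inequality bounds the volume of the cone from above.
Fubini's theorem compares the two bounds.

The earlier proofs and the ideas that we borrow are as follows.
\begin{itemize}
    \item Wang's \cite{Wan24} extends McCann's theorem to submanifolds and derives a change of variable formula for a nonsmooth map $(x,v)\mapsto\exp_x(-\nabla^\Sigma\phi(x)+v)$ on the normal bundle.
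    The Jacobian of this map is then estimated by a matrix Riccati equation.

    \item Brendle's \cite{Bre21,Bre23}, and then \cite{MW24}, use the Alexandrov-Bakelman-Pucci method (cf.\@ X. Cabr\'e's \cite{Cab08}), in which the potential solves a Neumann problem.
    In a curved ambient space, one excludes focal points, estimates the Jacobian by a matrix Riccati equation, and applies the area formula over a thin annulus.
    The Neumann problem and the pointwise computation in Section \ref{sec_MS} are Brendle's, as is the idea of minimizing the sum of a potential and a function of the distance.

    \item The closest work is \cite{KLR26}.
    There the differential of the map on the normal bundle is factored, so that its determinant becomes a tangential Hessian determinant times the Jacobian of $\exp_x$; see \cite{CMS01} for the analogous formula for transport maps.
    Our two bounds correspond to these two factors.
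    Here they are never multiplied along a geodesic, so no factorization has to be proved.

    \item Detecting a zero of a map by the volume of the set where the map is small is the idea of M. Kac's counting formula \cite{Kac43}, and averaging critical points over a family of functions goes back to S.-S. Chern and R. K. Lashof's \cite{CL57}.
    Extracting $\theta$ from large tubes is familiar from X. Wang's proof \cite{XW23} of the Willmore inequality.
\end{itemize}

Two things make the proof short.
The double count replaces the Jacobian computation on the normal bundle, together with the contact set and the area formula.
The use of $d$ in place of $d^2$ makes $\nabla^\Sigma F_p(x)$ depend only on the direction from $x$ to $p$.
Hence one function $F_p$ serves at every scale, we can integrate over whole balls, and no annulus has to be shrunk.
The price is Lemma \ref{lem_generic}, a dimension count that disposes of the cut locus.

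\subsection{Outline}
Section \ref{sec_prelim} collects the comparison geometry that we need.
Section \ref{sec_count} proves Theorem \ref{thm_count}.
Section \ref{sec_MS} deduces Theorem \ref{thm_main} and Corollary \ref{cor_hyp}.

\section{Preliminaries}\label{sec_prelim}

In this section, we fix the curvature convention and state the classical facts used later.

\begin{definition}[\cite{KM18}]\label{def_Ric}
Let $P\subset T_xM$ be a $k$-plane with orthonormal basis $e_1,\dots,e_k$, and let $w\in T_xM$ be any vector.
Set
\begin{equation*}
    \Ric_k(P,w):=\sum_{i=1}^k\langle R(e_i,w)w,e_i\rangle,
\end{equation*}
with the sign convention that makes each term nonnegative on a round sphere.
We write $\Ric_k\geq0$ if this quantity is nonnegative for all $x$, $P$, and $w$.
\end{definition}

\begin{remark}
Summing over the $n$-planes spanned by subsets of one orthonormal basis of $T_xM$ shows that $\Ric_n\geq0$ implies $\Ric\geq0$.
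In \cite{KLR26,MW24} the plane is required to be orthogonal to $w$, and our condition $\Ric_n\geq0$ is written $\Ric_{n-1}\geq0$.
Both say that the $n-1$ lowest eigenvalues of $R(\cdot,w)w$ on $w^\perp$ have nonnegative sum.
\end{remark}

Write $d_p=d(\cdot,p)$.
The \textit{cut time} $c(w)\in(0,\infty]$ of a unit vector $w\in T_xM$ is the supremum of the times up to which $t\mapsto\exp_x(tw)$ is minimizing.
We use the following textbook facts (see e.g.\@ Chapters 10 and 11 of \cite{Lee18}).
The function $c$ is continuous on the unit tangent bundle.
The set
\begin{equation*}
    \cO:=\{(x,\exp_x(tw))\mid x\in M,\ w\in T_xM,\ |w|=1,\ 0<t<c(w)\}
\end{equation*}
is open in $M\times M$, and $d$ is smooth on it.
For $p=\exp_x(tw)$ as in this definition, $\nabla d_p(x)=-w$.
Finally, if $\Ric\geq0$, then \textit{Bishop's inequality} says that the volume element in polar coordinates at $x$ is at most $t^{N-1}dt\,dw$ for $t<c(w)$.
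Thus for every Borel set $E$ of unit vectors at $x$,
\begin{equation}\label{bishop}
    \vol_M\{\exp_x(tw)\mid w\in E,\ 0<t<\min(c(w),r)\}\leq|E|\frac{r^N}{N}.
\end{equation}

We also need the standard trace form of Hessian comparison.
We include the proof, whose test fields also appear in \cite{Wan24,KLR26}.

\begin{lemma}[Hessian comparison]\label{lem_hess}
Suppose $\Ric_n\geq0$ and $(x,p)\in\cO$.
Then for every $n$-plane $P\subset T_xM$, we have $\tr_P\Hess d_p\leq n/d_p(x)$.
\end{lemma}

\begin{proof}
Let $\gamma:[0,1]\to M$ be the minimizing geodesic from $x$ to $p$.
Extend an orthonormal basis $e_1,\dots,e_n$ of $P$ to parallel fields $E_i$ along $\gamma$.
The curve $t\mapsto\exp_{\gamma(t)}(s(1-t)E_i(t))$ joins $\exp_x(se_i)$ to $p$.
Its energy is therefore at least $\frac12d_p^2(\exp_x(se_i))$, with equality at $s=0$, and the second variation formula gives
\begin{equation*}
    \Hess\left(\tfrac12d_p^2\right)(e_i,e_i)\leq1-\int_0^1(1-t)^2\langle R(E_i,\gamma')\gamma',E_i\rangle\,dt.
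\end{equation*}
Now sum over $i$, and use $\Ric_n\geq0$ and $\Hess(\frac12d_p^2)\geq d_p\Hess d_p$.
\end{proof}

\section{Counting almost critical points on submanifolds}\label{sec_count}

In this section, we prove Theorem \ref{thm_count}.
Let $u$ and $h$ be as in its statement, and for $p\in M$ define
\begin{equation*}
    F_p:=u+d_p|_\Sigma.
\end{equation*}
Since $\Sigma$ is compact, $F_p$ attains its minimum.
We first check that, for a generic $p$, it does so at interior points near which it is $C^2$.

\begin{lemma}[Generic minimum points]\label{lem_generic}
For a.e.\@ $p\in M$, every minimum point $x$ of $F_p$ satisfies $x\notin\pt\Sigma$ and $(x,p)\in\cO$.
\end{lemma}

\begin{proof}
We may assume $p\notin\Sigma$.
Let $x$ be a minimum point, and write $p=\exp_x(\ell w)$ with $|w|=1$ and $\ell=d(x,p)\leq c(w)$.
Following E. Calabi \cite{Cal58}, let $q=\exp_x(\ell w/2)$.
Then $d_p\leq d_q+\ell/2$, with equality at $x$.
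So $x$ also minimizes $F_q$, which is differentiable at $x$ with gradient $\nabla^\Sigma u(x)-w^T$.
If $x\notin\pt\Sigma$, this gradient vanishes.
If $x\in\pt\Sigma$, it equals $-a\eta$ for some $a\geq0$; then $\langle w,\eta\rangle=1+a$, which forces $a=0$ and $w=\eta$.
Hence $w^T=\nabla^\Sigma u(x)$ in both cases, and $w^\perp=0$ in the second.

If $w^\perp=0$, then $p$ lies in the image of the $C^1$ map $(x,t)\mapsto\exp_x(t\nabla^\Sigma u(x))$ on $\Sigma\times\R$.
This image is null because $n+1<N$.

If $w^\perp\neq0$, then $x\notin\pt\Sigma$ and $w$ belongs to
\begin{equation*}
    W:=\{w\in T_xM\mid x\in\Sigma\setminus\pt\Sigma,\ |w|=1,\ w^T=\nabla^\Sigma u(x),\ w^\perp\neq0\}.
\end{equation*}
This is an $S^{m-1}$-bundle of class $C^1$ over the open set $\{|\nabla^\Sigma u|<1\}\setminus\pt\Sigma$, so $\dim W=N-1$.
Either $(x,p)\in\cO$, or $(w,\ell)$ lies on the graph of $c$ in $W\times\R$.
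This graph is null by Fubini's theorem.
So is its image under $(w,t)\mapsto\exp(tw)$, which is a $C^1$ map between manifolds of dimension $N$.
\end{proof}

Fix $\delta>0$, and set $g:=h+\delta$ and $K:=\{p\in M\mid d(p,\Sigma)\leq1/\delta\}$.
For $\epsilon>0$, the set that we measure in two ways is
\begin{equation*}
    Z_\epsilon:=\{(x,p)\in(\Sigma\times M)\cap\cO\mid|\nabla^\Sigma F_p(x)|<\epsilon\}.
\end{equation*}
It is open in $\Sigma\times M$.
Put
\begin{equation*}
    J_\epsilon(p):=\epsilon^{-n}\int_{\{x\mid(x,p)\in Z_\epsilon\}}g^n\,d\vol_\Sigma.
\end{equation*}

\begin{lemma}[Slices with $p$ fixed]\label{lem_lower}
For a.e.\@ $p\in M\setminus K$, we have $\liminf_{\epsilon\to0}J_\epsilon(p)\geq|B^n|$.
\end{lemma}

\begin{proof}
Take $p\notin K$ as in Lemma \ref{lem_generic}, and let $x$ be a minimum point of $F_p$.
Then $(y,p)\in\cO$ for all $y$ near $x$, and $F_p$ is $C^2$ there.
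Its gradient vanishes at $x$, so the unit vector $w:=-\nabla d_p(x)$ satisfies $w^T=\nabla^\Sigma u(x)$.
The Hessian $A:=\Hess^\Sigma F_p(x)$ is positive semidefinite.
By (\ref{hyp_h}), Lemma \ref{lem_hess}, and $d_p(x)>1/\delta$,
\begin{equation*}
    \tr A=\Delta_\Sigma u(x)-\langle H(x),w\rangle+\tr_{T_x\Sigma}\Hess d_p\leq ng(x).
\end{equation*}
Hence $\det A\leq g(x)^n$ by the arithmetic-geometric mean inequality.

In the integral defining $J_\epsilon(p)$, restrict to a small normal neighborhood of $x$ and substitute $y=\exp^\Sigma_x(\epsilon\xi)$.
For each fixed $\xi\in T_x\Sigma$, we have $\epsilon^{-1}|\nabla^\Sigma F_p(y)|\to|A\xi|$ and $g(y)\to g(x)$ as $\epsilon\to0$, while the volume density tends to $1$.
Fatou's lemma gives
\begin{equation*}
    \liminf_{\epsilon\to0}J_\epsilon(p)\geq g(x)^n\,\bigl|\{\xi\in T_x\Sigma\mid|A\xi|<1\}\bigr|=\frac{g(x)^n}{\det A}|B^n|\geq|B^n|,
\end{equation*}
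where the two middle terms are $+\infty$ if $\det A=0$.
\end{proof}

\begin{lemma}[Slices with $x$ fixed]\label{lem_upper}
For all $x\in\Sigma$ and $r,\epsilon>0$,
\begin{equation*}
    \vol_M\{p\in B_r(x)\mid(x,p)\in Z_\epsilon\}\leq\epsilon^n|B^n||S^{m-1}|\frac{r^N}{N}.
\end{equation*}
\end{lemma}

\begin{proof}
If $p=\exp_x(tw)$ with $|w|=1$ and $0<t<c(w)$, then $\nabla^\Sigma F_p(x)=\nabla^\Sigma u(x)-w^T$.
So the set in question is the cone in (\ref{bishop}) over
\begin{equation*}
    E:=\{w\in T_xM\mid|w|=1,\ |w^T-\nabla^\Sigma u(x)|<\epsilon\}.
\end{equation*}
Parametrize the unit sphere, up to a null set, by $w=z+\sqrt{1-|z|^2}\,\omega$, where $z\in T_x\Sigma$, $|z|<1$, and $\omega$ is a unit normal vector.
The area element is $(1-|z|^2)^{\frac{m-2}{2}}dz\,d\omega$, which is at most $dz\,d\omega$ because $m\geq2$.
On $E$, the variable $z$ is confined to a ball of radius $\epsilon$.
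Hence $|E|\leq\epsilon^n|B^n||S^{m-1}|$, and (\ref{bishop}) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_count}]
Fix $o\in M$ and let $D=\max_\Sigma d_o$, so that $B_r(o)\subset B_{r+D}(x)$ for all $x\in\Sigma$.
By Fubini's theorem and Lemma \ref{lem_upper}, for every $\epsilon>0$,
\begin{equation*}
    \int_{B_r(o)}J_\epsilon\,d\vol_M\leq|B^n||S^{m-1}|\frac{(r+D)^N}{N}\int_\Sigma g^n.
\end{equation*}
Let $\epsilon\to0$ along a sequence.
By Fatou's lemma and Lemma \ref{lem_lower},
\begin{equation*}
    \vol_M(B_r(o)\setminus K)\leq|S^{m-1}|\frac{(r+D)^N}{N}\int_\Sigma g^n.
\end{equation*}
Since $K$ is compact, dividing by $r^N$ and letting $r\to\infty$ gives
\begin{equation*}
    \theta N|B^N|\leq|S^{m-1}|\int_\Sigma(h+\delta)^n.
\end{equation*}
As $\delta>0$ is arbitrary, the theorem follows.
\end{proof}

\section{Proof of the Michael-Simon-Sobolev inequality}\label{sec_MS}

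In this section, we choose $u$ as in \cite{Bre21,Bre23} and apply Theorem \ref{thm_count}.
We use one classical fact about the Neumann problem (see Section 6.7 of \cite{GT01}; it is used in the same way in \cite{Bre23}).
If $\Sigma$ is connected, $f$ is smooth and positive, and $b$ is a Lipschitz function with $\int_\Sigma b=\int_{\pt\Sigma}f$, then there is $u\in C^2(\Sigma)$ such that
\begin{equation}\label{neumann}
    \dv_\Sigma(f\nabla^\Sigma u)=b\ \text{ on }\Sigma,\qquad\langle\nabla^\Sigma u,\eta\rangle=1\ \text{ on }\pt\Sigma.
\end{equation}
When $\pt\Sigma$ is empty, the boundary condition is void.

\subsection{Codimension at least two}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Since $s\mapsto s^{\frac{n-1}{n}}$ is subadditive, we may assume that $\Sigma$ is connected.
Let $V:=\nabla^\Sigma f+fH$, so that $|V|^2=|\nabla^\Sigma f|^2+f^2|H|^2$.
Let $I:=\int_\Sigma f^{\frac{n}{n-1}}$, and define $\lambda\geq0$ by
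\begin{equation}\label{def_lambda}
    n\lambda I=\int_\Sigma|V|+\int_{\pt\Sigma}f.
\end{equation}
Then (\ref{neumann}) has a solution $u$ for $b=n\lambda f^{\frac{n}{n-1}}-|V|$.
For a unit vector $w$ with $w^T=\nabla^\Sigma u$, we have
\begin{equation*}
    f\bigl(\Delta_\Sigma u-\langle H,w\rangle\bigr)
    =\dv_\Sigma(f\nabla^\Sigma u)-\langle V,w\rangle
    \leq b+|V|=n\lambda f^{\frac{n}{n-1}}.
\end{equation*}
Thus (\ref{hyp_h}) holds with $h=\lambda f^{\frac{1}{n-1}}$, and Theorem \ref{thm_count} yields $\theta|S^{N-1}|\leq|S^{m-1}|\lambda^nI$.
Equivalently,
\begin{equation*}
    n\theta^{\frac1n}\left(\frac{N|B^N|}{m|B^m|}\right)^{\frac1n}I^{\frac{n-1}{n}}\leq n\lambda I.
\end{equation*}
By (\ref{def_lambda}), this is the asserted inequality.
\end{proof}

\subsection{Hypersurfaces}

\begin{proof}[Proof of Corollary \ref{cor_hyp}]
The submanifold $\Sigma\times\{0\}\subset M\times\R$ has codimension two and the same mean curvature vector as $\Sigma$.
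The product has the same asymptotic volume ratio as $M$, by dominated convergence in
\begin{equation*}
    \vol_{M\times\R}(B_r(o,0))=\int_{-r}^r\vol_M\bigl(B_{\sqrt{r^2-s^2}}(o)\bigr)\,ds.
\end{equation*}
It need not satisfy $\Ric_n\geq0$.
However, the proof of Theorem \ref{thm_main} used curvature only through (\ref{bishop}) and through Lemma \ref{lem_hess} with $P=T_x\Sigma$.
The former holds because $M\times\R$ has $\Ric\geq0$.
For the latter, every parallel translate $P'$ of $T_x\Sigma$ is tangent to the factor $M$, and $\Ric_n^{M\times\R}(P',(w,a))=\Ric_n^M(P',w)\geq0$; this is all that the proof of Lemma \ref{lem_hess} requires.
Hence the inequality holds with $m=2$, and $(n+2)|B^{n+2}|=2|B^2||B^n|$ gives the stated constant.
\end{proof}

\end{document}
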